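\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rep}{rep}

\title[The minimum repetition number of a line graph]{The Minimum Repetition Number of a Line Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C07, 05C35, 05C76}
\keywords{repetition number, line graph, degree sequence, repeated degrees}

\begin{document}

\begin{abstract}
The repetition number of a graph is the largest multiplicity of a vertex
degree. Let $f(m)$ be its minimum over line graphs on $m$ vertices. Caro and
West began the study of this function, and Kogan showed that
$f(m)\ge(1-o(1))(m/2)^{1/3}$ and that $f(m)\le(2m)^{1/3}$ for infinitely many
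$m$. We close this gap and determine $f$ up to an additive constant:
\[
  f(m)=\Bigl(\frac m2\Bigr)^{1/3}-\frac19\log m+O(1).
\]
The lower bound comes from estimating a truncated degree sum in two ways, and
the upper bound from covering a Ferrers diagram by intervals. For line graphs
of trees, we show that the minimum is asymptotic to $(2\sqrt3/\pi)\sqrt m$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges, $d(v)$ is
the degree of a vertex $v$, and logarithms are natural. The \emph{repetition
number} $\rep(H)$ of a graph $H$ is the largest number of its vertices that
have the same degree. With $L(G)$ denoting the line graph of $G$, put
\[
  f(m)=\min\{\rep(L(G)):|E(G)|=m\}.
\]
Equivalently, $f(m)$ is the largest number such that every graph with $m$ edges
has $f(m)$ edges $uv$ with a common value of $d(u)+d(v)$.

Caro and West introduced the repetition number~\cite{CaroWest2009}. They found
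arbitrarily large claw-free graphs with repetition number $2$, and showed that
line graphs behave differently: $f(m)\ge m^{1/3}/4$. Their examples gave
$f(m)\le\sqrt{4m/3}$ for infinitely many $m$. Kogan~\cite{Kogan2021} later
proved that $f(m)\le(2m)^{1/3}$ for infinitely many $m$ and that
$f(m)\ge(1-o(1))(m/2)^{1/3}$. This identified the exponent, but left the
asymptotic value of $f$ open, with a factor of $4^{1/3}$ between the bounds.
We settle this problem with a bounded error term.

\begin{theorem}\label{thm:main}
For all $m\ge1$,
\[
  f(m)=\Bigl(\frac m2\Bigr)^{1/3}-\frac19\log m+O(1).
\]
\end{theorem}

In particular, the largest line graph in which no degree occurs more than $r$
times has $2r^3+2r^2\log r+O(r^2)$ vertices.

Let $g(m)$ be the minimum of $\rep(L(T))$ over trees $T$ with $m$ edges. Caro
and West proved that $g(m)=\Theta(\sqrt m)$~\cite{CaroWest2009}. We find the
constant here as well.

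\begin{theorem}\label{thm:trees}
For all $m\ge1$,
\[
  g(m)=\frac{2\sqrt3}{\pi}\sqrt m+O(m^{3/8}).
\]
\end{theorem}

\section{Preliminaries}

The \emph{weight} of an edge $uv$ is $d(u)+d(v)$. It exceeds the degree of $uv$
in the line graph by $2$. Call $G$ \emph{$r$-admissible} if no weight occurs
more than $r$ times, that is, if $\rep(L(G))\le r$. If such a graph has $m$
edges and maximum degree $\Delta$, then all weights are at most $2\Delta$, so
\begin{equation}\label{eq:trivial}
  m\le2r\Delta.
\end{equation}

For trees we need the average order of the sum-of-divisors function.

\begin{theorem}[{\cite[Theorem 324]{HardyWright}}]\label{thm:sigma}
For real $q\ge2$,
\[
  \sum_{1\le d\le q}d\Bigl\lfloor\frac qd\Bigr\rfloor
  =\sum_{1\le n\le q}\sigma(n)=\frac{\pi^2}{12}q^2+O(q\log q).
\]
\end{theorem}

\section{A truncated degree bound}

In this section $G$ is an $r$-admissible graph with $m\ge1$ edges and maximum
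degree $\Delta$. We bound a truncated sum from below by looking at the
neighbors of a vertex of maximum degree. Schreib and Yavari use this device for
edge imbalances~\cite[Lemma 3.1]{SchreibYavari2026}.

\begin{lemma}[Truncated degree bound]\label{lem:truncated}
For a positive integer $k$, let $P_k=\sum_{v\in V(G)}\min\{k,d(v)\}$. Then
\begin{equation}\label{eq:P-lower}
  P_k\ge k\Delta-\tfrac12rk^2,
\end{equation}
and if $k\le\Delta$, then
\begin{equation}\label{eq:P-upper}
  P_k\le m+rk\Bigl(2+\log\frac{2\Delta}k\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
A vertex of degree $\Delta$ has at most $r$ neighbors of each degree. Its
neighbors therefore contribute at least $k\Delta-r\sum_{j=1}^{k-1}(k-j)$ to
$P_k$, which gives \eqref{eq:P-lower}.

With $\varphi(t)=\min\{1,k/t\}$, we have
\[
  P_k=\sum_{uv\in E(G)}\bigl(\varphi(d(u))+\varphi(d(v))\bigr).
\]
At most $2kr$ edges have weight at most $2k$, and each contributes at most $2$.
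Consider an edge of weight $w>2k$ whose smaller endpoint degree is $p$. Then
\[
  \varphi(p)+\varphi(w-p)\le1+\frac k{w-k}.
\]
This is clear if $p\le k$. If $k<p\le w/2$, the left side equals
$kw/(p(w-p))$, and $p(w-p)\ge k(w-k)$. Hence
\[
  P_k\le m+2kr+r\sum_{w=2k+1}^{2\Delta}\frac k{w-k},
\]
and \eqref{eq:P-upper} follows.
\end{proof}

Next we remove the factor $2$ from \eqref{eq:trivial}.

\begin{lemma}\label{lem:heavy}
We have $m\le r\Delta+273r^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} we may assume that $\Delta>32r$. For an integer $t\ge r$,
let $H_t$ be the set of vertices of degree greater than
$\max\{\Delta/2,\Delta-t\}$. At most $2m/(16r)\le\Delta/4$ vertices have degree
greater than $16r$. Thus each vertex of $H_t$ has at least $\Delta/4$ neighbors
of degree at most $16r$, and these neighbors lie outside $H_t$. The resulting
edges have weights in $(\Delta-t,\Delta+16r]$, so
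\[
  |H_t|\le\frac{4r(t+16r)}\Delta\le\frac{68rt}\Delta.
\]
If an edge $uv$ with $d(u)\ge d(v)$ has weight greater than $\Delta+r$, then
$d(v)>r$ and $u\in H_{d(v)}$. The number of such edges is at most
\[
  \sum_{v\in V(G)}\frac{68r\,d(v)}\Delta=\frac{136rm}\Delta\le272r^2.
\]
There are at most $r(\Delta+r)$ other edges.
\end{proof}

\section{A completion lemma}

Our graphs will consist mainly of edges joining vertices of large degree,
called \emph{hubs}, to classes $V_1,\ldots,V_K$, where every vertex of $V_j$
has degree $j$. The following lemma allows us to specify only how many edges
each hub sends to each class.

\begin{lemma}[Completion]\label{lem:completion}
Let $r\ge3$ and $1\le j\le5r/2$. Suppose that the hubs are to send $e\ge rj$
edges to a new vertex set $V_j$, with at most $r$ edges from each hub. Put
\[
  N=\lceil e/j\rceil,\qquad t=jN-e,\qquad a=\lfloor2t/5\rfloor.
\]
We can take $|V_j|=N$, attach these $e$ edges, and add $a$ edges inside $V_j$
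and $t-2a$ edges to new leaves, so that the graph stays simple and every vertex
of $V_j$ has degree $j$.
\end{lemma}

\begin{proof}
Take slots $1,\ldots,jN$ and give slot $i$ to the vertex $i\bmod N$. Fill the
first $e$ slots with the edges from the hubs, one hub after another. Since
$N\ge r$, no hub is joined twice to the same vertex.

We have $2a\le4j/5\le2N$. Hence the next $2a$ slots define a sequence of degrees
on $V_j$ that has even sum and takes its values in $\{0,1\}$ or in $\{1,2\}$.
Such a sequence is realized by a matching, by the disjoint union of a path and
a matching, or by a cycle. Attach a new leaf at each remaining slot.
\end{proof}

We call the $t-a<j$ added edges \emph{auxiliary}. At most $2j/5$ of them lie
inside $V_j$ and have weight $2j$. At most $j/5+2$ go to leaves and have weight
$j+1$.

\section{A covering lemma}\label{sec:cover}

We now choose the hubs. The aim is to use almost every weight up to about $m/r$
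exactly $r$ times, while sending at least $rj$ edges to each class $V_j$.

Fix a sufficiently large multiple $A$ of $5$, and then a constant $Q$ that is
sufficiently large in terms of $A$. Let $m$ be sufficiently large in terms of
both. Constants implied by $O(\cdot)$ do not depend on $A$ or $Q$, while those
implied by $O_A(\cdot)$ may depend on $A$. Set
\begin{equation}\label{eq:r}
  r=\Bigl\lceil\Bigl(\frac m2\Bigr)^{1/3}-\frac19\log m+Q\Bigr\rceil,
  \qquad s_0=\Bigl\lfloor\frac mr\Bigr\rfloor+\frac{Ar}5,
\end{equation}
and let $K$ be the largest integer with $K(K+1)/2\le s_0-Ar$. Expanding gives
$m=2r^3+2r^2\log r-6Qr^2+O(r^2)$, and therefore
\begin{align*}
  s_0&=2r^2+2r\log r-6Qr+O(Ar),\\
  K&=2r+\log r-3Q+O(A),\\
  s_0-rK&=r\log r-3Qr+O(Ar).
\end{align*}
In particular, $2r\le K\le2.1r$. Put
\[
  h=\Bigl\lfloor\frac{s_0-rK}K\Bigr\rfloor=\Bigl(\frac12+o(1)\Bigr)\log r,
  \qquad B_i=s_0-rK-iK\quad(1\le i\le h).
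\]
Since $Q$ is large in terms of $A$,
\begin{equation}\label{eq:B}
  0\le B_i\le r(\log r-Q-2i).
\end{equation}

We first create \emph{top hubs} $u_1,\ldots,u_h$. All later hubs are called
\emph{ordinary} and are numbered in order of creation. The hub $u_i$ sends $r$
edges to each of $V_1,\ldots,V_K$. It will also be joined to the first $B_i$
ordinary hubs, by edges that we call \emph{links}. Its degree is thus $s_0-iK$,
and its edges to the classes use each weight in $(s_0-iK,s_0-(i-1)K]$ exactly
$r$ times.

To create the ordinary hubs, we keep an integer counter $s$, the next weight to
be used. Initially $s=s_0-hK$, so that $rK\le s<rK+K$. We always write
\[
  x=s/r.
\]
Given integers $1\le b\le K$ and $n\ge1$, put
\[
  D=s-b,\qquad y=D/r,\qquad\text{so that}\quad x-3\le y\le x.
\]
The \emph{move} $(b,n)$ is \emph{legal} if $0<ny\le b$. It creates $n$ ordinary
hubs, each of prescribed degree $D$. After their links are deducted, these hubs
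need some total number $E$ of further edges. Let $\ell=\lceil E/r\rceil$. Send
$r$ of these edges to each of the $\ell-1$ classes
$V_b,\ldots,V_{b-\ell+2}$, and send the rest to $V_{b-\ell+1}$. They have weights
$s,s-1,\ldots,s-\ell+1$, each occurring at most $r$ times. Finally, replace $s$
by $s-\ell$.

\begin{lemma}\label{lem:moves}
The following hold in every sequence of legal moves.
\begin{enumerate}
\item[(i)] If $T$ ordinary hubs have been created, then $s+r\ge2r^2e^{-T/r}$.
\item[(ii)] Every ordinary hub linked to $u_i$ has degree at least $10\cdot4^ir$.
\item[(iii)] Every move satisfies $1\le\ell\le b$ and $ny-3\le\ell<ny+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds initially. Suppose that it holds before a given move. If this
move creates a hub linked to $u_i$, then $T<B_i$, and \eqref{eq:B} gives
\[
  D\ge s-3r\ge(2e^{Q+2i}-4)r\ge10\cdot4^ir.
\]
This is (ii). A hub with exactly $i\ge1$ links is linked to $u_i$, so each new
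hub has at most $y=D/r$ links. Hence $0<nD-ny\le E\le nD$, and (iii) follows
from $ny\le b\le3r$. The new counter $s'=s-\ell$ is at least $D$. Therefore
\[
  s+r\le s'+\frac{ns'}r+1+r\le(s'+r)\Bigl(1+\frac nr\Bigr)\le(s'+r)e^{n/r},
\]
and (i) holds after the move.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
There is a sequence of $O(r)$ legal moves after which $A/4\le x\le2A$ and the
hubs send at least $rj$ edges to $V_j$ for every $1\le j\le K$.
\end{lemma}

\begin{proof}
For $1\le k\le K$, let \emph{row $k$} initially be the integer interval
$[K-k+1,K]$. Each $j$ belongs to exactly $j$ rows. The \emph{length} of a row is
its current number of elements, and an empty row is \emph{finished}. A
\emph{move on a row} is a move $(b,n)$ in which $b$ is the largest element of
the row. It deletes the $\ell-1$ largest elements of that row, or all of them if
there are fewer. Each top hub will also be used to finish one row. Every
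deletion of an element $j$ is then matched by its own $r$ edges to $V_j$, so it
suffices to finish all rows with $x$ in the stated range.

A move with $n=1$ is \emph{single}. By Lemma~\ref{lem:moves}, it satisfies
\begin{equation}\label{eq:single}
  x-6\le\ell<x+1,
\end{equation}
so it finishes any row of length at most $x-7$.

Let $U$ be the total length of the rows. The \emph{waste} of a move is $\ell$
minus the number of elements deleted. The waste of a top hub is $K$ minus the
length of its row. Thus $s-U$ equals $s_0-K(K+1)/2$ minus the total waste. We
proceed in three stages. We shall see that the top hubs have total waste
$O(h^2)$, and that the first two stages consist of $O(r)$ moves, each of waste
$O(1)$. Inductively, therefore,
\begin{equation}\label{eq:slack}
  \tfrac56Ar\le s-U\le(A+3)r
\end{equation}
throughout those two stages. In particular, $x\ge5A/6$ and $y>0$. Put $c=1000$.

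\smallskip
\noindent\emph{Stage 1.} Write $k=\lfloor x\rfloor-2c$. A row is \emph{spare}
if its index is greater than $k$ and has never been equal to $k$. While
$x>r/10$, apply the following rule. If row $k$ is unfinished, finish it by a
single move. Otherwise make a single move on a longest spare row. By
\eqref{eq:single}, this stage has $O(r)$ moves. A move of the first kind has
waste at most $2c+2$, and it is legal because $b=K$ and $s<rK+K$.

While $x>r+6$, every move lowers $k$, so only moves of the first kind occur.
Once $x\le r-1$, each move lowers $k$ by at most one, so no more rows become
spare. Until then, each move multiplies $x$ by $1-(1+o(1))/r$. As $x$ starts at
$(2+o(1))r$, it takes $(\log2+o(1))r$ moves to reach that point, and all but
$O(1)$ of them finish a row. Hence the number of spare rows is
\[
  (1-\log2+o(1))r\le0.31r,
\]
and each has initial length at least $r-O(1)$.

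Each of the first $2h$ moves lowers $x$ by an amount between $1.9$ and $3$. The
$h$ spare rows of largest index therefore have length $K-O(h)$. We assign them
to the top hubs and regard them as finished from the outset. This has total
waste $O(h^2)$. Every other spare row has index at most $K-h$, and so is
contained in $[h+1,K]$.

Now consider a move of the second kind, and put $\xi=x/r\in[0.1,1+6/r]$. The
rows that are not spare have total length at most $x^2/2$. By \eqref{eq:slack},
the length of a longest spare row exceeds $x$ by at least
\[
  \Bigl(\frac{\xi-\xi^2/2}{0.31}-\xi\Bigr)r-O_A(1)>\frac r5.
\]
Indeed, the expression in parentheses is concave in $\xi$ and exceeds $0.206$
at both endpoints. The move is thus legal, has waste $1$, and leaves its row
with length greater than $r/5$.

At the end of Stage 1, call the unfinished spare rows \emph{long} and the other
unfinished rows \emph{short}. There are at most $0.31r$ long rows, each of
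length greater than $r/5\ge2x$. The short rows have distinct lengths, all at
most $x-2c$. Every unfinished row is contained in $[h+1,K]$.

\smallskip
\noindent\emph{Stage 2.} While a long row remains, apply the following rule. If
some short row has length at least $x-2c$, make a single move on it; call this
a \emph{short move}. Otherwise take a long row of minimum length $W$ and make a
move on it with
\[
  n=\lfloor(W+2c)/y\rfloor\ge2.
\]
Call this a \emph{long move}, and declare the row short if it remains
unfinished. Both kinds of move are legal, because $b$ exceeds the length of the
row by at least $h>2c$. Both have waste at most $2c+1$. If a long move leaves
its row with positive length $R=W-\ell+1$, then
\begin{equation}\label{eq:leftover}
  W-ny<R\le W-ny+4<y-2c+4.
\end{equation}

We must show that every short move finishes its row. The reason is that the
lengths $R$ are spread out. We claim that, for $z>0$ and $H\ge0$, the number of
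long moves with $R\in[z,z+H]$ is at most
\begin{equation}\label{eq:spread}
  \frac rz\bigl(75+0.66(H+4)\bigr).
\end{equation}
For such a move, \eqref{eq:leftover} gives $y>z$, so $n\le K/y\le3r/z$. Also
$ny\ge2W/3>2r/15$. Thus the move lowers $x$ by at least
\[
  \frac{ny-3}r\ge\max\Bigl\{\frac18,\frac{0.99nz}r\Bigr\}.
\]
Take two such moves with the same $n$, and use primes for the later one. Since
$W'\ge W$, \eqref{eq:leftover} gives
\[
  H\ge R'-R\ge n(y-y')-4\ge n(x-x'-3)-4.
\]
Hence $x-x'\le3+(H+4)/n$. The number of these moves with a given $n$ is
therefore at most
\[
  25+\frac{(H+4)r}{0.99n^2z}.
\]
Summing over $2\le n\le3r/z$ and using $\sum_{n\ge2}n^{-2}<0.65$ proves
\eqref{eq:spread}.

Let $x_0$ be the value of $x$ at the start of Stage 2 or immediately after a
long move. A move lowers $x$ by at most $3$. By the rule and
\eqref{eq:leftover}, all short rows at this moment have length at most
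$x_0-2c+7$. Consider the short moves made before the next long move. As long as
$x\ge x_0-c$, each of them acts on a row whose length lies in
\[
  [x_0-3c,\ x_0-2c+7].
\]
This length is at most $x-7$, so the move finishes the row. At most $c+8$ of
the original short rows have length in this interval, and \eqref{eq:spread}
bounds the number of others. By \eqref{eq:single}, finishing all of them lowers
$x$ by at most
\[
  (c+8)\frac{x_0+1}r+\frac{x_0+1}{x_0-3c}\bigl(75+0.66(c+11)\bigr)
  \le102+750<c,
\]
where we used $5A/6\le x_0\le r/10$. Thus $x\ge x_0-c$ does hold until the next
long move, and every short move finishes its row. Each row receives at most two
moves in this stage, so there are $O(r)$ moves.

\smallskip
\noindent\emph{Stage 3.} Let $x_*$ be the value of $x$ after the last long move.
At most $0.31r+x_*\le0.41r$ rows are unfinished, and each has length less than
$x_*$. Hence $U\le0.41s$, and \eqref{eq:slack} gives
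\[
  5A/6\le x_*\le2A.
\]
It follows that at most $r/3$ rows are unfinished. Finish each of them by
repeated single moves. These satisfy $y\le2A<h<b$. For any one row, the sum of
the numbers $\ell-1$ is less than $2x_*$. As long as $x\ge A/4$, we have $y>0$
and $\ell\ge100$, so the moves on one row lower $s$ by at most $2.1x_*$. The
whole stage thus lowers $x$ by at most $0.7x_*$, and $x\ge0.3x_*\ge A/4$ holds
throughout. Finally, $s\le2Ar$ and each move lowers $s$ by at least $A/5$, so
there are $O(r)$ moves.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, let $G$ be $r$-admissible with $m$ edges and maximum degree
$\Delta$. By \eqref{eq:P-lower} and \eqref{eq:trivial},
\[
  8r\Delta-32r^3\le P_{8r}\le2m\le4r\Delta,
\]
so $\Delta\le8r^2$. If $\Delta\ge2r$, then Lemma~\ref{lem:heavy} and
Lemma~\ref{lem:truncated} with $k=2r$ give
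\[
  2m-546r^2-2r^3\le2r\Delta-2r^3\le m+2r^2\bigl(2+\log(8r)\bigr).
\]
Consequently,
\[
  m\le2r^3+2r^2\log r+555r^2\le2\bigl(r+\tfrac13\log r+93\bigr)^3.
\]
By \eqref{eq:trivial}, this also holds if $\Delta<2r$. Either $r\ge m^{1/3}$ or
$\log r\le\frac13\log m$, and in both cases
\[
  r\ge\Bigl(\frac m2\Bigr)^{1/3}-\frac19\log m-93.
\]

For the upper bound we may assume that $m$ is large. Use the notation of
Section~\ref{sec:cover}. It suffices to construct an $r$-admissible graph with
exactly $m$ edges, where $r$ is given by \eqref{eq:r}.

Make the moves of Lemma~\ref{lem:cover}. From then on,
Lemma~\ref{lem:completion} applies to every class. At any such moment, let $M$
be the number of edges from hubs to classes, plus $\sum_iB_i$, plus the number
of auxiliary edges that Lemma~\ref{lem:completion} would add. Continue with
moves $(K,1)$ while $x\ge A/10$. These are legal, and there are $O(r)$ of them
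by \eqref{eq:single}.

A move that lowers $s$ by $\ell$ sends between $r(\ell-1)$ and $r\ell$ edges to
the classes. There are $O(r)$ moves, $O(r\log^2r)$ links, and $O(r^2)$ auxiliary
edges. Hence
\[
  M=r(s_0-s)+O(r^2)=m+\Bigl(\frac A5-x\Bigr)r^2+O(r^2).
\]
Since $A$ is large, $M<m$ when $x\ge A/4$, and $M>m$ when $x<A/10$. Each of the
additional moves affects at most $2A+1$ classes, so it changes $M$ by $O_A(r)$.
Stop just before $M$ first exceeds $m$. Then
\[
  A/10\le x\le2A,\qquad 0\le m-M=O_A(r).
\]

By Lemma~\ref{lem:moves}(i), there are now at least $r\log r-r\log(A+1)$
ordinary hubs. This is at least $B_1$ by \eqref{eq:B}, so all the links can be
inserted. Insert them and complete the classes. Every hub now has its
prescribed degree, and every vertex of $V_j$ has degree $j$. Write $m-M$ as a
sum of distinct positive integers, each $O_A(\sqrt r)$, and add disjoint stars
with these numbers of edges. The resulting simple graph has exactly $m$ edges.

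It remains to count the edges of each weight. The auxiliary edges and the star
edges have weights at most $2K$. A weight $w\le K+1$ occurs on at most $2w/5+2$
auxiliary edges, and a weight $w\in(K+1,2K]$ occurs on at most $w/5$. The stars
add $O_A(\sqrt r)$ edges of any one weight. Thus each weight occurs at most
$(4/5+o(1))r\le r$ times among these edges.

The edges from hubs to classes have weights in $(s,s_0]$, where
$s\ge Ar/10>2K$. By construction, they use each weight at most $r$ times.

Finally, consider a link from $u_i$ to an ordinary hub of degree $D$. By
Lemma~\ref{lem:moves}(ii), $D\ge10\cdot4^ir>iK$, so its weight $s_0-iK+D$ exceeds
$s_0$. Each ordinary hub of degree $D$ sends at least $D/2$ edges to the
classes, with weights in $[D+1,D+K]$. There are therefore at most
$2rK/D\le4^{-i}r$ such hubs. The weight of a link and the index $i$ determine
$D$, so any one weight occurs on at most $\sum_{i\ge1}4^{-i}r<r$ links.

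The three ranges of weights are disjoint. Hence the graph is $r$-admissible.
\end{proof}

\section{Proof of the theorem for trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $m$ be large. For the lower bound, put
$r=\max\{g(m),\lceil\sqrt m\,\rceil\}$ and take an $r$-admissible tree with
$m\le r^2$ edges. Call a vertex \emph{big} if its degree exceeds $\sqrt r$, and
\emph{small} otherwise. There are at most $2r^{3/2}$ big vertices. At most
$2r^{3/2}$ edges join two small vertices, since these edges have weight at most
$2\sqrt r$. A small non-leaf vertex on no such edge has at least two big
neighbors. As the tree has no cycle, there are no more of these vertices than
there are big vertices. Thus the tree has $O(r^{3/2})$ non-leaf vertices, and
hence $O(r^{3/2})$ non-pendant edges.

Let $\varepsilon=r^{-1/4}$ and $q=r/(1-\varepsilon)$. Call a non-leaf vertex of
degree $d$ \emph{typical} if it has at least $(1-\varepsilon)d$ pendant edges.
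The other non-leaf vertices have degree sum
$O(r^{3/2}/\varepsilon)=O(r^{7/4})$. A pendant edge at a vertex of degree $d$
has weight $d+1$, so at most $\lfloor q/d\rfloor$ typical vertices have degree
$d$. Every edge has a non-leaf endpoint, and Theorem~\ref{thm:sigma} gives
\[
  m\le\sum_{1\le d\le q}d\Bigl\lfloor\frac qd\Bigr\rfloor+O(r^{7/4})
  =\frac{\pi^2}{12}r^2+O(r^{7/4}).
\]
Hence $r\ge(2\sqrt3/\pi)\sqrt m-O(m^{3/8})$. Since $2\sqrt3/\pi>1$, this forces
$r=g(m)$, and the lower bound follows.

For the upper bound, let $q$ now be a large integer. For each integer $p$ with
$\sqrt q\le p\le q$, take $\lfloor q/p\rfloor$ stars with $p$ leaves. Join their
centers in a path, in nondecreasing order of $p$, and attach one extra leaf at
each end of the path. The center of a star with $p$ leaves now has degree
$p+2$. By Theorem~\ref{thm:sigma}, this tree has $\pi^2q^2/12+O(q^{3/2})$ edges.
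We can therefore choose $q=(2\sqrt3/\pi)\sqrt m+O(m^{1/4})$ so that the number
of edges lies between $m$ and $m+O(q^{3/2})$.

Repeatedly delete a leaf adjacent to the first non-leaf vertex of the path,
until $m$ edges remain. Each value of $p$ accounts for at least $q/2$ edges, so
the first non-leaf vertex of the final path has degree $O(\sqrt q)$. Among the
edges not incident with that vertex, each weight occurs on at most $q+1$
pendant edges and on $O(\sqrt q)$ edges of the path. Therefore
\[
  g(m)\le q+O(\sqrt q)=\frac{2\sqrt3}{\pi}\sqrt m+O(m^{1/4}).\qedhere
\]
\end{proof}

\end{document}
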